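\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}
\newtheorem{K}[Th]{Problem}

\newcommand{\setN}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Infinite sumsets with restricted prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all but finitely many quadratic fields there are infinite sets $A,B$ of positive integers such that only inert primes divide the elements of $A+B$. No unproved hypothesis is used.
\end{abstract}

\maketitle

\section{Introduction}

Ruzsa \cite{R} deduced from the prime-tuple hypothesis that the signed primes other than $\pm2,\pm3$ form a sumset. (For the positive primes Ostmann conjectured the opposite, and a proof has been announced in \cite{O}.) He then asked two questions about what can be done without the hypothesis. Are there infinite sets $A,B\subset\setN$ such that $A+B$ consists of primes? Are there at least infinite sets such that no prime $4k+1$ divides an element of $A+B$?

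The primes $4k-1$, which are inert in $\mathbb Q(i)$, are avoided by the numbers $4^i+9^j$. The difficulty is to avoid the split primes of a quadratic field.

Under the hypothesis the primes contain many infinite sumsets (Granville \cite{G}). Unconditionally, sets of positive density contain them \cite{MRR,KMRR}, but our sets have density $0$. Maynard's theorem \cite{May} gives an infinite $A$ and a large finite $B$. Tao and Ziegler \cite{TZ} found infinite sequences such that $a_i+b_j$ is prime for $i<j$, with no information for $i\ge j$; see also McGrath \cite{McG}.

We show that the second question has a positive answer for almost every quadratic field.

\begin{Th}\label{quad}
For all but finitely many quadratic fields there are infinite sets $A,B\subset\setN$ such that every prime dividing an element of $A+B$ is inert in the field.
\end{Th}

To my knowledge this was not known for any field. It follows from a result in which the permitted primes may have arbitrarily small positive density. Call a set $T$ of primes \emph{periodic} if it consists of the primes in some reduced residue classes to some modulus. A \emph{$T$-number} is a positive integer with all its prime factors in $T$.

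\begin{Th}\label{main}
For every $\delta>0$ there is a positive integer $M$ with the following property. Let $T$ be a periodic set of primes which has relative density at least $\delta$ among the primes of each reduced class modulo $M$. Then there is an infinite set $B\subset\setN$ such that $b+b'+1$ is a $T$-number for all distinct $b,b'\in B$.
\end{Th}

For instance, if $q$ is a prime that is large in terms of $\delta$, then all prime factors can be confined to any prescribed set of at least $\delta q$ nonzero classes modulo $q$.

If we omit at most a third of the primes, there are no exceptions.

\begin{Th}\label{third}
Let $T$ be a periodic set of primes of relative density at least $2/3$. There are infinite sets $A,B\subset\setN$ such that $A+B$ consists of $T$-numbers. In particular, the primes $qk+1$ can be avoided for $q=5$ and for every $q\ge7$.
\end{Th}

Ruzsa's two questions, as he stated them, remain open. I cannot exclude that $\mathbb Q(i)$ is one of the exceptions in Theorem \ref{quad}.

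\section{Divisor sums}

Our main tool is a bound of Duke, Friedlander and Iwaniec \cite{DFI}. For an integer $l\ne0$ and any coefficients supported on $[M/2,M]$ and $[N/2,N]$,
\begin{equation}\label{dfi}
\sum_{(m,n)=1}\alpha_m\beta_n\, e\Bigl(\frac{l\overline m}{n}\Bigr)
\ll_\varepsilon \|\alpha\|_2\|\beta\|_2\,(|l|+MN)^{3/8}(M+N)^{11/48+\varepsilon}.
\end{equation}
We use it to show that divisor sums at different shifts are independent, slightly beyond the square root. Kloosterman sums serve a similar purpose in Matom\"aki's work on short intervals \cite{Mat}.

\begin{Def}
Let $q$ be even and $(a,q)=1$. A \emph{frame} for $q,a$ consists of a finite set $H\subset\setN$ with $|H|\ge2$ and a residue class $c \bmod W$ such that

--- $W$ is $q$ times a squarefree number coprime to $q$, and every prime $p\le|H|$ divides $W$;

--- $c+h\equiv a\pmod q$ and $(c+h,W)=1$ for all $h\in H$.
\end{Def}

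Fix a frame and let $x\to\infty$. A quantity is \emph{negligible} if it is $O(x(\log x)^{-A})$ for every $A$. Put
\[ \delta_0=10^{-3},\qquad z=\exp\sqrt{\log x},\qquad \ell=\lfloor(\log x)^{1/3}\rfloor .\]
Let $\Phi\ge0$ be a smooth function supported on $[1,2]$, with integral $1$. Let $\cM$ be the set of $m\equiv c\pmod W$ such that no $m+h$, $h\in H$, has a prime factor $\le z$. If $H$ occupies $\kappa(p)$ classes modulo $p$, put
\[ X=\frac xW\prod_{p\le z,\ p\nmid W}\Bigl(1-\frac{\kappa(p)}p\Bigr)\gg x(\log x)^{-|H|}.\]

A \emph{divisor sum of level $\vartheta$} is a function $G(n)=\sum_{d\mid n}\lambda_d$, where $\lambda_d\ll\tau(d)^{O(1)}$, and $\lambda_d=0$ unless $d\le x^\vartheta$ is squarefree and has no prime factor $\le z$. Levels add under multiplication. Write $\av{\cdot}$ for expectation in the model where each prime $p>z$ divides $n$ independently with probability $1/p$. Thus $\av G=\sum\lambda_d/d$.

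We note that the sum of $\prod_h\tau(m+h)^{O(1)}$ over any set of $O(2^{-\ell}x)$ positive integers $m\le2x$ is negligible, by H\"older's inequality. Call such a set \emph{thin}.

\begin{Lemma}\label{indep}
Let $G_h$, $h\in H$, be divisor sums. Suppose that two of them have level $1/2+\delta_0$, and that the levels of the others add up to at most $\delta_0$. Then, with a negligible error,
\[ \sum_{m\in\cM}\Phi(m/x)\prod_{h\in H}G_h(m+h)=X\prod_{h\in H}\av{G_h}.\]
\end{Lemma}

\begin{proof}
Write $\Pi(m)=\prod(m+h)$. Let $d_0$ run over squarefree products of primes $p\le z$, $p\nmid W$. For $m\equiv c\pmod W$, Bonferroni's inequalities give
\begin{equation}\label{bonf}
1_{\cM}(m)=\sum_{\substack{d_0\mid\Pi(m)\\ \omega(d_0)<\ell}}\mu(d_0)
+O\Bigl(\sum_{\substack{d_0\mid\Pi(m)\\ \omega(d_0)=\ell}}1\Bigr).
\end{equation}
Here $d_0\le z^\ell=x^{o(1)}$. The last sum is at most $\prod\tau(m+h)$. It vanishes for all but $O(x(|H|\log\log x)^\ell/\ell!)$ values of $m\le 2x$. These form a thin set, so we may drop it.

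Expand each $G_h(m+h)$ as a sum over $d_h\mid m+h$. For large $x$ only pairwise coprime $d_h$ occur. Let $h_1,h_2$ be the two special shifts and $d_1,d_2$ their divisors. Fix $d_0$, a root of $\Pi$ modulo $d_0$, and the other $d_h$. There are at most $x^{\delta_0+o(1)}$ choices, each with a coefficient of size $x^{o(1)}$. Each choice puts $n=m+h_1$ in a class $n_0\bmod r$, where $r\le x^{\delta_0+o(1)}$.

The remaining conditions are $d_1\mid n$ and $n\equiv h_1-h_2\pmod{d_2}$. With $\Psi(u)=\Phi(u-h_1/x)$, Poisson summation turns the sum of $\Psi(n/x)$ over these $n$ into
\[ \sum_{l\in\mathbb Z}
e\Bigl(\frac{ln_0\overline{d_1d_2}}{r}+\frac{l(h_1-h_2)\overline{rd_1}}{d_2}\Bigr)
\int\Psi\Bigl(\frac{rd_1d_2y}{x}\Bigr)e(-ly)\,dy .\]

The term $l=0$ is $x/(rd_1d_2)$. When we sum it over all the variables, we may remove the condition $\omega(d_0)<\ell$ and the coprimality of the $d_h$. The cost is $x(2^{-\ell}+z^{-1})(\log x)^{O(1)}$, and the result is the stated main term.

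For $l\ne0$, restrict $d_1,d_2$ to dyadic ranges of sizes $D_1,D_2$. By partial integration we need only $|l|\le rD_1D_2x^{\varepsilon-1}$. The integral is over $0<y\ll x/(rD_1D_2)$, so $l$ and $y$ together contribute a factor $O(x^\varepsilon)$. Mellin inversion separates $d_1$ from $d_2$ in $\Psi$ at a bounded cost. Fixing $d_1$ modulo $r$ separates them in the first fraction, at the cost of a factor $r$. What remains is a sum \eqref{dfi} in the variables $rd_1$ and $d_2$. It is
\[ \ll x^{1/2+\delta_0+2\varepsilon}\,(rx^{1+2\delta_0})^{3/8}\,(rx^{1/2+\delta_0})^{11/48}
\ll rx^{95/96+2\delta_0}.\]
Altogether the terms $l\neq0$ give $O(x^{95/96+5\delta_0+2\varepsilon})$, which is negligible.
\end{proof}

\section{The plan}

Given $\cS\subset\setN$, join two distinct positive integers $b,b'$ by an edge if $b+b'+1\in\cS$. We want an infinite complete subgraph, or at least a complete bipartite one with both sides infinite.

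To add the vertices one by one we would need the prime-tuple hypothesis. We add large finite blocks of candidates instead, and select from them only after all blocks are built. This requires the following property.

\begin{Def}
A set $\cS$ is \emph{$\theta$-reachable} if there are $q,a$ and infinite sets $K_1,K_2,\ldots\subset\setN$ for which the following holds. Take any frame for $q,a$ and any partition $H=H_1\cup\dots\cup H_j$ with $|H_i|\in K_i$. Then there are probability measures $P_x$ on the integers $m\equiv c\pmod W$ in $[x,2x]$, whose largest atom tends to $0$, such that
\[ \liminf_{x\to\infty}P_x\bigl((m+U)\cap\cS\ne\emptyset\bigr)\ge\theta-1/i \]
whenever $U\subset H_i$ and $|U|\ge|H_i|/i$.
\end{Def}

Blocks, second moments and a limiting measure are used in this way by Tao and Ziegler \cite{TZ}, who build on \cite{BFM}. For their half sumset any $\theta>0$ suffices, and the blocks can be fixed in advance. We draw each block from the measure defined by the earlier ones. Then $\theta>1/2$ gives a complete bipartite graph, and $\theta=1$ gives a complete graph.

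For the inert primes of a single field the parity problem stands in the way. We therefore let $\cS$ be the union of the sets belonging to many fields, find an infinite complete graph for the union, and let Ramsey's theorem choose the field. For this $\theta$ must be exactly $1$, which is why we had to pass the level $1/2$.

\section{Weights}

We start from a form of the Brun--Hooley sieve \cite{FH}.

\begin{Lemma}\label{sieve}
There is an absolute constant $t\ge4$ with the following property. Let $x$ be large, let $\mathcal P$ be a set of primes in $(z,x^\vartheta]$, and let $\omega$ count the prime factors from $\mathcal P$. There is a divisor sum $S$ of level $t\vartheta$, with coefficients $0,\pm1$ and involving only the primes of $\mathcal P$, such that $S\ge0$, $S=1$ when $\omega=0$, and
\[ \av{S^28^\omega}\le1.01\prod_{p\in\mathcal P}(1-1/p).\]
\end{Lemma}

\begin{proof}
For even $s$ let $B_s(w)=\sum_{i\le s}(-1)^i\binom wi$. This is $1$ for $w=0$ and $\binom{w-1}s$ for $w\geq1$. For $j\ge0$ let $w_j$ count the prime factors $p\in\mathcal P$ with $x^{\vartheta/2^{j+1}}<p\le x^{\vartheta/2^j}$. Take
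\[ S=\prod_{j\ge0}B_{s+2j}(w_j),\]
which has level $(2s+4)\vartheta$. In each of these ranges $\sum1/(p-1)\le1$, so in the model $\Pr(w_j=w)\le\Pr(w_j=0)/w!$. Hence
\[ \av{S^28^\omega}\le\prod_{p\in\mathcal P}\Bigl(1-\frac1p\Bigr)
\prod_{j\ge0}\Bigl(1+\sum_{w>s+2j}\frac{32^w}{w!}\Bigr).\]
The last product tends to $1$ as $s\to\infty$.
\end{proof}

Fix $0<\eta\le\delta_0/(10t)$ and a reduced class $a_0\bmod q$. Let $J$ be an integer with $2^{-J}<\eta$. A prime is \emph{small} if it lies in $(z,x^{2^{-J}}]$, \emph{medium} if it lies in $(x^{2^{-J}},x^\eta]$, and \emph{large} if it exceeds $x^\eta$. Let $\omega_1$ and $\omega_2$ count the small and the medium prime factors.

Let $\nu=\nu_J$ be the weight of Lemma \ref{sieve} for the small primes. For a medium prime $p$, let $S_p$ be the weight for the other medium primes. With $p_0$ running over the medium primes in the class $a_0$, put
\[ \rho(n)=\sum_{p_0\mid n}S_{p_0}(n),\qquad
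\sigma=\sum_{p_0}\frac1{p_0-1}\prod_{p\text{ medium}}\Bigl(1-\frac1p\Bigr).\]
The level of $\rho$ is $(t+1)\eta$. As $x\to\infty$,
\[ \sigma\to\sigma_J=\frac{\log(2^J\eta)}{\varphi(q)2^J\eta}.\]
By Cauchy's inequality, $\rho^2\le\omega_2\sum_{p_0\mid n}S_{p_0}^2$. Since $S\le S^2$ and $(1+\omega)^3\le8^\omega$, Lemma \ref{sieve} gives
\begin{equation}\label{means}
\begin{gathered}
\sigma\le\av\rho\le1.01\sigma,\qquad \av{\rho(\omega_2-1)}\le0.01\sigma,\qquad
\av{\rho^2\omega_2^2}\le1.01\sigma,\\
\av\nu\gg1/\log x,\qquad \av{\nu\omega_1}\le0.01\av\nu,\qquad
\av{\nu(1+\omega_1)^2}\le1.01\av\nu .
\end{gathered}
\end{equation}

The block sizes will be of the form $k(i,J)=\lfloor2^{J-i}\eta/(10t)\rfloor$. The logarithm in $\sigma_J$, which we gained by allowing one medium prime, ensures that for fixed $i$
\begin{equation}\label{gain}
k(i,J)\,\sigma_J\to\infty\qquad(J\to\infty).
\end{equation}

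Given a frame with blocks of sizes $|H_i|=k(i,J_i)$, let $P_x$ be the probability measure on $\cM$ proportional to
\[ \Phi(m/x)\prod_i\prod_{h\in H_i}\nu_{J_i}(m+h),\]
and let $\E$ denote its expectation. The levels of these weights add up to at most $\eta/10$. By Lemma \ref{indep} the total mass is $X\prod\av\nu\gg x(\log x)^{-2|H|}$, up to a negligible error. Each term is $x^{o(1)}$, so the largest atom tends to $0$. The $m\in\cM$ up to $2x$ for which some $m+h$ is not squarefree form a thin set, so they have probability $o(1)$.

When we consider a set $U\subset H_i$, all notation refers to $J=J_i$.

\begin{Lemma}\label{var}
Let $g$ be a divisor sum of level $1/2+(t+1)\eta$ such that $|g|\le C\rho\,\omega_2(1+\omega_1)$ on $[1,3x]$. Put $\alpha=\av{\nu g}/\av\nu$. For $U\subset H_i$ the sum $Y=\sum_{h\in U}g(m+h)$ satisfies
\[ \E(Y-\alpha|U|)^2\le2C^2\sigma|U|+o(1).\]
\end{Lemma}

\begin{proof}
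The function $\nu g$ has level at most $1/2+\delta_0$. For distinct $h,h'\in U$, Lemma \ref{indep} gives $\E\,g(m+h)=\alpha$ and $\E\,g(m+h)g(m+h')=\alpha^2$, with errors smaller than any power of $1/\log x$. The function $\nu\rho^2\omega_2^2(1+\omega_1)^2$ has level at most $\delta_0$. So Lemma \ref{indep} and \eqref{means} give $\E\,g(m+h)^2\le1.01^2C^2\sigma+o(1)$.
\end{proof}

\section{Two reachable sets}

\begin{Lemma}\label{full}
Put $\eta=\delta_0/(10t)$, and let $q$ be even. For each $2\le s\le1/\eta$, suppose that a proportion at most $\eta/10$ of the $s$-tuples of reduced classes modulo $q$ are declared forbidden, in a way that does not depend on the order of the entries. Let $\cS$ be the set of products of $s$ distinct primes not dividing $q$, where $2\le s\le1/\eta$, whose classes form a tuple that is not forbidden. Then $\cS$ is $1$-reachable.
\end{Lemma}

\begin{proof}
Let $u=p_1\cdots p_s\le x^{1/2}$ be a product of distinct large primes, so that $0\le s\le1/(2\eta)$. Call $u$ \emph{bad} if
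\[ (a_0,\ p_1,\ \ldots,\ p_s,\ a\,\overline{a_0u})\bmod q \]
is forbidden. Let $b(n)$ be the number of bad divisors of $n$. Let $\beta_s$ be the proportion of the $s$-tuples of reduced classes which give a forbidden tuple when put in place of $p_1,\ldots,p_s$. By Mertens' theorem for progressions,
\[ \av b\le\sum_{s\le1/(2\eta)}\frac{\beta_s}{s!}\Bigl(\log\frac1{2\eta}\Bigr)^s+o(1).\]
If $a_0$, $a$ and the $s$ classes are uniform and independent, then the whole $(s+2)$-tuple is uniform. So the average of $\beta_s$ over $a_0,a$ is at most $\eta/10$. We can therefore fix $a_0$ and $a$, independently of $J$ and $x$, so that $\av b\le1/20+o(1)$.

To detect a prime factor above $x^{1/2}$ we use Chebyshev's device. Put
\[ \psi(n)=1-\eta-\sum_{\substack{p\mid n\\ x^\eta<p\le x^{1/2}}}\frac{\log p}{\log x},
\qquad g=\rho\cdot\bigl(\psi-b-\omega_1-(\omega_2-1)\bigr).\]

Suppose that $m$ is in the support of $P_x$, that $n=m+h$ is squarefree, and that $g(n)>0$. We claim that $n\in\cS$. As $\rho(n)>0$, we have $\omega_2\ge1$. As $\psi<1$, it follows that $b=\omega_1=0$, $\omega_2=1$ and $\psi>0$. So $n$ has exactly one prime factor $p_0\le x^\eta$, and $p_0\equiv a_0\pmod q$. Let $u$ be the product of its large prime factors up to $x^{1/2}$. Then $\psi>0$ gives $p_0u<x<n$. Since $n\le3x$ and $p_0>3$, we get
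\[ n=p_0up,\qquad p>x^{1/2}\text{ prime},\qquad u<x^{1/2}.\]
Here $p\equiv a\,\overline{a_0u}\pmod q$, and $u$ is not bad. This proves the claim.

On $[1,3x]$ we have $|\psi|\le1$ and $b\le2^{1/\eta+1}$, so Lemma \ref{var} applies with an absolute constant $C$. In the model the small, medium and large primes are independent, and $\av\psi=1/2+o(1)$. By \eqref{means}, for large $x$,
\[ \alpha=\av\rho\Bigl(\av\psi-\av b-\frac{\av{\nu\omega_1}}{\av\nu}\Bigr)-\av{\rho(\omega_2-1)}\ge\frac\sigma3 .\]
Hence $P_x(Y\le0)\le18C^2/(\sigma|U|)+o(1)$. It remains to let $K_i$ consist of the numbers $k(i,J)$ with $k(i,J)\sigma_J\ge18C^2i^2$. By \eqref{gain} there are infinitely many.
\end{proof}

The next lemma is needed only for Theorem \ref{third}.

\begin{Lemma}\label{half}
If $T$ is periodic and has relative density at least $2/3$, then the set of $T$-numbers is $0.505$-reachable.
\end{Lemma}

\begin{proof}
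By enlarging the modulus $q$ and discarding classes, we may assume that $q$ is even and that the density is exactly $2/3$. Let $a_0$ be one of the classes of $T$.

First we choose $\eta$. For $0<\beta<1$ put
\[ F_\beta(u)=1+\sum_{s\ge1}\frac{\beta^s}{s!}
\int_{\substack{u_1,\ldots,u_s>1\\ u_1+\dots+u_s\le u}}\frac{du_1\cdots du_s}{u_1\cdots u_s}.\]
Its Laplace--Stieltjes transform, including the unit mass at $0$, is $\exp(\beta\int_1^\infty e^{-yu}\,du/u)$. This is asymptotic to $(e^\gamma y)^{-\beta}$ as $y\to0$, where $\gamma$ is Euler's constant. Also $uF_\beta'(u)=\beta F_\beta(u-1)$ for $u>1$. Karamata's Tauberian theorem now gives
\[ F_\beta(u)\sim\frac{e^{-\beta\gamma}u^\beta}{\Gamma(1+\beta)},\qquad
F_\beta'(u)\sim\frac{e^{-\beta\gamma}u^{\beta-1}}{\Gamma(\beta)} .\]
Let $D=F_{1/3}(1/(4\eta))$, and let $w$ be the minimum of $F_{2/3}'$ on $[1/\eta-1,1/\eta]$. As $\eta\to0$,
\[ e^\gamma Dw\to\frac1{4^{1/3}\Gamma(4/3)\Gamma(2/3)}=\frac{3\sqrt3}{2\pi\,4^{1/3}}=0.5209\ldots\]
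Fix $\eta\le\delta_0/(10t)$ so that $e^\gamma Dw>0.52$.

Let $\Lambda(n)=(\sum_{d\mid n}\lambda_d)^2$ be Selberg's optimal weight for sifting by the large primes outside $T$, with $d\le x^{1/4}$. Then $\lambda_1=1$ and $|\lambda_d|\le1$. Moreover $1/\av\Lambda$ is the sum of $1/\varphi(d)$ over the squarefree $d\le x^{1/4}$ composed of these primes, and this tends to $D$. Lemma \ref{var} applies to $g=\rho\Lambda$, with $C$ depending only on $\eta$, and
\begin{equation}\label{alpha}
\sigma/D+o(1)\le\alpha\le1.01\sigma/D+o(1).
\end{equation}

Let $f$ be the indicator of the numbers $p_0n'$, where $p_0$ is a medium prime in the class $a_0$ and $n'$ is a product of distinct large primes from $T$. These are $T$-numbers. We have $f\le g$, and $\nu=1$ wherever $f=1$. Put
\[ N_a=\sum_{n\equiv a\ (\mathrm{mod}\ q)}f(n)\Phi(n/x).\]
By the prime number theorem for progressions, each $N_a\log x/x$ has a limit, and
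\[ \sum_aN_a\sim\frac{x}{\eta\log x}\sum_{p_0}\frac1{p_0}F_{2/3}'\Bigl(\frac{\log(x/p_0)}{\eta\log x}\Bigr).\]
So for each $J$ there is a reduced class $a$ such that
\begin{equation}\label{Na}
\varphi(q)N_a\ge(w+o(1))\frac x{\eta\log x}\sum_{p_0}\frac1{p_0}.
\end{equation}
Fix an $a$ which serves for infinitely many $J$, and use only these $J$.

To compute $\E f(m+h)$, insert \eqref{bonf} and expand the weights of the shifts $h'\ne h$. We obtain sums of $f(n)$ over reduced classes to moduli $r\le x^{\eta/10+o(1)}$, with $q\mid r$ and with divisor-bounded coefficients. A prime $p\mid d_0$ now contributes $\kappa(p)-1$ classes. Write $n=vp'$, where $p'>x^\eta$ is the largest prime factor. For each $v$ apply the Bombieri--Vinogradov theorem to $p'$. This replaces each sum by $N_a\varphi(q)/\varphi(r)$, with a negligible total error. (The condition $(v,r)=1$ can be dropped, as it affects only $O(x\log x/z)$ values of $n$ in the support of $f$.) We sum the main terms as in Lemma \ref{indep}, using
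\[ 1-\frac{\kappa(p)-1}{p-1}=\Bigl(1-\frac{\kappa(p)}p\Bigr)\Bigl(1-\frac1p\Bigr)^{-1},\]
and divide by the total mass. The result is
\[ \E f(m+h)=\frac{\varphi(q)N_a}{x\av\nu\prod_{p\le z}(1-1/p)}+o(1).\]
By Lemma \ref{sieve} and Mertens' theorem the denominator is at most $(1.01+o(1))e^{-\gamma}2^Jx/\log x$. So \eqref{Na} and \eqref{alpha} give, for large $x$,
\[ \E f(m+h)\ge e^\gamma w\sigma/1.01+o(1)\ge0.505\,\alpha .\]

Finally let $Y'=\sum_{h\in U}f(m+h)$. Since $Y'\le Y$, Lemma \ref{var} yields
\[ 0.505\,\alpha|U|\le\E Y'\le\alpha|U|\,P_x(Y'>0)+(2C^2\sigma|U|)^{1/2}+o(1).\]
Thus $P_x(Y'>0)\ge0.505-2CD(\sigma|U|)^{-1/2}-o(1)$, and \eqref{gain} again provides the sets $K_i$.
\end{proof}

\section{The construction}

\begin{Lemma}\label{constr}
Let $\cS$ be $\theta$-reachable.

(a) If $\theta=1$, there is an infinite $B\subset\setN$ such that $b+b'+1\in\cS$ for all distinct $b,b'\in B$.

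(b) If $\theta>1/2$, there are infinite $A,B\subset\setN$ such that $A+B\subset\cS$.
\end{Lemma}

\begin{proof}
In the graph of Section 3 we build disjoint finite nonempty sets $V_1,V_2,\ldots$ with the following property.

\smallskip
$(*)$ If $i<j$, $U\subset V_i$ and $|U|\ge|V_i|/i$, then at least $(\theta-3/i)|V_j|$ elements of $V_j$ have a neighbour in $U$.
\smallskip

Choose their sizes $k_j\in K_j$ so that $k_1\ge2$ and $k_j>j^32^{k_{j-1}}$. Put $W_0=q$ and $c_0=(a-1)/2$. Let $W_j$ be $q$ times the product of the primes $p\le k_1+\dots+k_j+1$ that do not divide $q$. As in \cite{R}, congruence restrictions are added along the way. The set $V_j$ will lie in a class $c_j\bmod W_j$, where $c_j\equiv c_{j-1}\pmod{W_{j-1}}$ and the numbers
\[ 2c_j+1,\qquad c_j+b+1\quad(b\in V_1\cup\dots\cup V_{j-1}) \]
are coprime to $W_j$.

Suppose that $V_1,\ldots,V_{j-1}$ are built. For primes dividing $W_{j-1}$ the conditions on $c_j$ are inherited from the previous step. For a new prime $p$ they exclude at most $k_1+\dots+k_{j-1}+1<p$ classes. So $c_j$ exists.

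For $j=1$ take any $k_1$ positive integers from this class. For $j>1$ the blocks $H_i=V_i+1$, $i<j$, and the class $c_j\bmod W_j$ form a frame. Take $x$ large and draw $k_j$ independent samples from $P_x$. They exceed all earlier vertices, and with probability $1-o(1)$ they are distinct. For each set $U$ in $(*)$, a sample has a neighbour in $U$ with probability at least $\theta-2/i$. By Chebyshev's inequality, the observed proportion differs from its mean by more than $1/j$ with probability at most $j^2/(4k_j)$. There are fewer than $j2^{k_{j-1}}$ sets $U$, so some outcome can serve as $V_j$.

Now we select the vertices. Let $V=\bigcup V_j$, and let $\Omega$ be the compact space of subsets of $V$. Write $N(v)\in\Omega$ for the set of neighbours of $v$ in $V$. Let $\mu_j$ be the distribution of $N(v)$ for a uniform $v\in V_j$, and let $\mu$ be the weak limit of a subsequence of the $\mu_j$.

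For a clopen set $Z\subset\Omega$, let $Z^*$ be the set of $\xi\in\Omega$ that contain infinitely many vertices $v$ with $N(v)\in Z$. We claim that
\begin{equation}\label{star}
\mu(Z)>0\quad\text{implies}\quad\mu(Z^*)\ge\theta .
\end{equation}
Indeed, for infinitely many $i$ the set $U_i=\{v\in V_i:N(v)\in Z\}$ has at least $|V_i|/i$ elements. For these $i$, property $(*)$ shows that the clopen set $\{\xi:\xi\cap U_i\ne\emptyset\}$ has measure at least $\theta-3/i$. The points lying in infinitely many of these sets have measure at least $\theta$, and they belong to $Z^*$.

(a): Suppose that $v_1,\ldots,v_n$ are pairwise adjacent and that $Z=\{\xi:v_1,\ldots,v_n\in\xi\}$ has positive measure. This holds for $n=0$. By \eqref{star}, almost every $\xi\in Z$ contains a common neighbour of $v_1,\ldots,v_n$. As $V$ is countable, there is a common neighbour $v_{n+1}$ for which $\{\xi\in Z:v_{n+1}\in\xi\}$ has positive measure. So the process never stops.

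(b): Write $\xi\to\zeta$ if $\zeta\in Z^*$ for every clopen neighbourhood $Z$ of $\xi$. This is a Borel relation. For $\xi$ in the support of $\mu$, apply \eqref{star} to a decreasing base of neighbourhoods; we get $\mu\{\zeta:\xi\to\zeta\}\ge\theta$. By Fubini's theorem the relation and its transpose both have measure greater than $1/2$. Hence there are $\xi,\zeta$ with $\xi\to\zeta$ and $\zeta\to\xi$.

Choose distinct vertices $a_1,b_1,a_2,b_2,\ldots$ in this order, with $a_n\in\zeta$ and $b_n\in\xi$. The sets containing $b_1,\ldots,b_{n-1}$ form a neighbourhood of $\xi$. So $\xi\to\zeta$ allows us to take $a_n$ adjacent to all of these vertices. Likewise $\zeta\to\xi$ allows us to take $b_n$ adjacent to $a_1,\ldots,a_n$. The sets $A=\{a_n\}$ and $B=\{b_n+1\}$ are as required.
\end{proof}

Theorem \ref{third} follows from Lemma \ref{half} and Lemma \ref{constr}(b).

\begin{proof}[Proof of Theorem \ref{main}]
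We may assume $\delta<1$. With $\eta$ as in Lemma \ref{full}, take $N$ so that $(1-\delta^{1/\eta})^N\le\eta/10$. Suppose that no $M$ works. Put $q_0=2$. For $i=1,\ldots,N$ let $T_i$ be a counterexample for $M=q_{i-1}$, and let $q_i$ be a common multiple of $q_{i-1}$ and the modulus of $T_i$.

Put $q=q_N$. Forbid a tuple of reduced classes modulo $q$ if there is no $i$ such that all its entries are classes of $T_i$. Consider a random $s$-tuple, $s\le1/\eta$. Its reduction modulo $q_{i-1}$ determines which of $T_1,\ldots,T_{i-1}$ contain it. Given this reduction, it lies in $T_i$ with probability at least $\delta^s$. So it is forbidden with probability at most $(1-\delta^s)^N\le\eta/10$.

By Lemma \ref{full} and Lemma \ref{constr}(a) there is an infinite set in which every sum $b+b'+1$, $b\ne b'$, is a $T_i$-number for some $i\le N$. Colour the pair $\{b,b'\}$ by the least such $i$. Ramsey's theorem gives an infinite subset of one colour $i$. This contradicts the choice of $T_i$.
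\end{proof}

\begin{proof}[Proof of Theorem \ref{quad}]
Take the $M$ of Theorem \ref{main} for $\delta=1/2$. The character of a quadratic field of discriminant $\Delta$ is primitive modulo $|\Delta|$. If $\Delta\nmid M$, it therefore equals $-1$ on half of the primes in each reduced class modulo $M$. So Theorem \ref{main} applies to the inert primes. Split the resulting set into two infinite parts, and add $1$ to each element of one part.
\end{proof}

\section{Remarks}

The proof gives no value of $M$, but it does bound the number of exceptional fields. For $N$ multiplicatively independent quadratic characters the same estimate of the forbidden tuples holds, with $\delta=1/2$. So the exceptional characters generate a group of order less than $2^N$, where $N$ is a computable constant.

If all prime factors of $n$ are inert, then the residue class of $n$ determines the parity of their number. Thus the sets in Theorem \ref{quad} are subject to the parity problem. We got round it by comparing several fields, and this leaves each particular field undecided.

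\begin{K}
Does Theorem \ref{quad} hold for every quadratic field? Can one at least show that there is no more than one exception?
\end{K}

Periodicity was used in Lemma \ref{full} to read off the class of the largest prime factor from the classes of the others.

\begin{K}
Does Theorem \ref{main} remain true for sets $T$ that are not periodic?
\end{K}

\end{document}
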